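# Gradient descent is PPAD ∩ PLS-complete: a proof without gadgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fearnley, Goldberg, Hollender and Savani proved that finding an approximate KKT point of a smooth function on the unit square is PPAD ∩ PLS-complete, and hence that CLS = PPAD ∩ PLS. We give a short proof of this theorem in full, starting from the canonical complete problems for PPAD and PLS. The hard function is given by an explicit formula: we add up one monotone step function for each path and apply a periodic function to the sum. Paths may then cross freely, and two inequalities exclude all spurious solutions. No tiles, crossing gadgets or bicubic interpolation are needed.

## 1. Introduction

We reprove the following results of [FGHS]. The definitions are theirs and are recalled in Section 2.

**Theorem 1** ([FGHS, Theorem 4.1]). *KKT is PPAD ∩ PLS-hard, even on the domain $[0,1]^2$ and even for instances without violations.*

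**Theorem 2** ([FGHS, Theorems 5.1 and 6.1]). *KKT, GD-Local-Search, GD-Fixpoint and General-Continuous-Localopt are PPAD ∩ PLS-complete. Hardness holds on $[0,1]^2$ and without violations. Moreover, CLS = PPAD ∩ PLS.*

The difficulty lies in Theorem 1. Theorem 2 follows from it by routine reductions.

### Previous proofs

The original proof draws an End-of-Line graph on a planar grid and hides the unwanted stationary points in "labyrinths" that encode a PLS problem. It uses 19 kinds of large tiles and 14 kinds of medium tiles, and extends the grid data by bicubic interpolation. This leaves 101 kinds of grid square to examine. They were first handled by an SMT solver, and later by hand in four symmetry classes.

Göös, Hollender, Jain, Maystre, Pires, Robere and Tao [GHJ+] then proved combinatorially that End-of-Potential-Line is PPAD ∩ PLS-complete. Their proof passes through path-pigeonhole problems and Sink-of-Potential-Line. Together with the planar embedding of Hubáček and Yogev [HY], it gives a simpler proof of CLS = PPAD ∩ PLS. It does not give Theorem 1 by itself, because that embedding does not produce a gradient field.

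To my knowledge, the simplest route to Theorem 1 so far is the one indicated in [FGHS, Section 7]: apply [GHJ+], then run the original construction with one kind of path and no labyrinths. This still needs path tiles, the crossing gadget of Chen and Deng [CD], bicubic interpolation, and the verification of the interpolated squares. Later planar hardness proofs use the same tile-and-interpolate method [HZ, KPSZ].

### What is new

We prove Theorem 1 in two steps, through a problem about moving tokens between rooms.

* **Section 3** reduces End-of-Line and Iter to the token problem. It uses two ideas of [GHJ+]: an End-of-Line instance can absorb paths one at a time, and a time-reversed copy cancels unwanted sources. Because we record only token counts, one short construction replaces their chain of reductions.
* **Section 4** is the main contribution. It turns the token problem into a smooth function by a formula, and replaces the whole tile-and-interpolate method. As in [Vav, HY, FGHS], a path becomes a valley sloping against the background. The new idea is to superpose valleys by *adding phases modulo 1*.

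The proof of Theorem 1 assumes only that End-of-Line is PPAD-complete and Iter is PLS-complete. It uses no result of [FGHS], [GHJ+] or [HY]. Section 5 derives Theorem 2, along the lines of [FGHS] and [DP]. We do not treat the further results of [FGHS] on linear circuits.

## 2. Definitions

We write $[E]$ for $1$ if the statement $E$ holds and $0$ otherwise. Numbers are rational and given in binary.

**End-of-Line** is the defining problem of PPAD [Pap]. Given Boolean circuits $S,P$ mapping $\{0,\dots,T-1\}$ to itself with $P(0)=0\ne S(0)$, find $v$ with $P(S(v))\ne v$ or $S(P(v))\ne v\ne0$.

**Iter** is PLS-complete [Mor]. Given a Boolean circuit $C$ mapping $\{0,\dots,U-1\}$ to itself with $C(0)>0$, find $u$ with $C(u)<u$ or $C(C(u))=C(u)>u$. Call $u$ *active* if $C(u)>u$. If $u$ is active and $C(u)$ is not, then $u$ or $C(u)$ is a solution.

A problem in PPAD ∩ PLS reduces to both of these. To prove hardness it therefore suffices to take one instance of each and recover a solution of *either* [DP].

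**Arithmetic circuits** have gates $+,-,\times,\max,\min,>$ and rational constants. A multiplication is *true* if neither input is a constant. A circuit is *well-behaved* if each path to an output contains at most $\log(\text{size})$ true multiplications.

**The continuous problems.** An instance contains $\varepsilon,L>0$ and a nonempty bounded polytope $D=\{x\in\mathbb R^d:Ax\le\beta\}$. Let $\Pi$ be the Euclidean projection onto $D$, and let
$$\mathcal N(x)=\{A^{\mathsf T}\mu:\ \mu\ge0,\ \langle\mu,Ax-\beta\rangle=0\}$$
be the normal cone at $x\in D$. The first three problems below come with well-behaved circuits $f$ and $\nabla f$. The two GD problems also come with a step size $\eta>0$, and we put $x'=\Pi(x-\eta\nabla f(x))$. The fourth comes with well-behaved circuits $p$ and $g$. The goal is to find $x\in D$ such that:

* **KKT:** $\|\nabla f(x)+\nu\|\le\varepsilon$ for some $\nu\in\mathcal N(x)$. Such an $x$ is an *$\varepsilon$-KKT point*.
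* **GD-Local-Search:** $f(x')\ge f(x)-\varepsilon$.
* **GD-Fixpoint:** $\|x-x'\|\le\varepsilon$.
* **General-Continuous-Localopt:** $p(\Pi(g(x)))\ge p(x)-\varepsilon$.

A *violation* is also accepted as a solution. This is a pair $x,y\in D$ showing that one of the given functions is not $L$-Lipschitz or, in the first three problems, refuting Taylor's inequality
$$|f(y)-f(x)-\langle\nabla f(x),y-x\rangle|\le\tfrac L2\|y-x\|^2 .$$
If $\nabla f$ really is the gradient of $f$ and both are $L$-Lipschitz on $D$, there are no violations.

**CLS** consists of the total NP search problems that reduce to the special case of the fourth problem in which $D=[0,1]^3$, $p$ maps $D$ into $[0,1]$, and $g$ maps $D$ into $D$.

When $D$ is a box, every $\varepsilon$-KKT point satisfies the following for each coordinate $i$:
$$\partial_if>\varepsilon\ \Rightarrow\ x_i\text{ is at its lower bound},\qquad \partial_if<-\varepsilon\ \Rightarrow\ x_i\text{ is at its upper bound}.\tag{1}$$

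## 3. From End-of-Line and Iter to a ledger

A ledger records tokens moving between rooms $0,\dots,N-1$. Let $e_r$ denote the state with a single token, in room $r$.

**Definition.** A *ledger of size $N\ge2$* specifies, for each integer $t$,

* a *state* $n_t:\mathbb Z\to\{0,1,2,3\}$, which vanishes outside $\{0,\dots,N-1\}$, and
* a *transfer* $a_t\to b_t$ between rooms, called *idle* if $a_t=b_t$.

We require $n_t=e_0$ for $t\le1$ and $n_t=0$ for $t\ge N$. The transfers with $t\le0$ or $t\ge N$ are idle. The remaining values $n_t(r),a_t,b_t$ are given by Boolean circuits. An *error* is a pair $(t,r)$ with
$$n_{t+1}(r)-n_t(r)\ \ne\ [b_t=r]-[a_t=r].$$

The ledger starts with one token and ends with none, so it has an error.

**Lemma 3.** *Given instances of End-of-Line and Iter, one can construct in polynomial time a ledger such that each of its errors yields, in polynomial time, a solution of one of the two instances.*

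The idea is Hilbert's hotel. Apart from solutions, $S$ is a bijection from $\{0,\dots,T-1\}$ to $\{1,\dots,T-1\}$, so a full hotel can take in one more token. We give each active $u$ a full hotel, and empty the hotels in increasing order, sending the tokens of hotel $u$ to hotel $C(u)$.

*Proof.* There are $R=UT$ rooms, and room $r$ belongs to hotel $\lfloor r/T\rfloor$. For $0\le k\le R$, let $H_k$ be the state with one token in each room $r\ge k$ of an active hotel, and no other tokens. Then $H_R=0$. Also $H_0=H_1+e_0$, because hotel $0$ is active.

**Emptying one room.** For $0\le k<R$, *round $k$* consists of states $h_0=H_k,h_1,\dots,h_T=H_{k+1}$ and the $T$ transfers between them. Put $u=\lfloor k/T\rfloor$.

*Case 1: $u$ and $C(u)$ are both active.* Define $\rho(0)=k$ and $\rho(v)=C(u)T+v$ for $0<v<T$. Since $C(u)>u$, these rooms are distinct and $H_k$ equals $1$ on each. Transfer number $\tau$, for $0\le\tau<T$, is $\rho(\tau)\to\rho(S(\tau))$. The state $h_\tau$ agrees with $H_k$ outside the image of $\rho$, and
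$$h_\tau(\rho(v))=[v\ge\tau]+[v\ne0\text{ and }P(v)<\tau].$$
Thus $h_0=H_k$ and $h_T=H_k-e_k=H_{k+1}$, as required.

An error can occur only in a room $\rho(v)$. At step $\tau$ its count changes by $[v\ne0\text{ and }P(v)=\tau]-[v=\tau]$, while the transfer predicts $[S(\tau)=v]-[v=\tau]$. So at an error exactly one of the following holds:
$$\text{(i) }S(\tau)=v,\qquad\qquad\text{(ii) }v\ne0\text{ and }P(v)=\tau .$$
If only (ii) holds, then $S(P(v))\ne v\ne0$. If only (i) holds, then $P(S(\tau))\ne\tau$: otherwise the failure of (ii) would give $v=0$, hence $\tau=P(0)=0$ and $S(0)=0$. Either way we have solved End-of-Line.

*Case 2: otherwise.* All transfers are idle, and $h_\tau=H_{k+1}$ for $\tau\ge1$. An error implies $H_k\ne H_{k+1}$, so $u$ is active. Then $C(u)$ is not active, and we have solved Iter.

**Filling the hotels first.** Concatenating the rounds gives states $q_0,\dots,q_M$, where $M=RT$, with entries in $\{0,1,2\}$. They satisfy $q_0=q_T+e_0$ and $q_M=0$. Let $n_1,\dots,n_N$ be the sequence
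$$q_M+e_0,\quad q_{M-1}+e_0,\quad\dots,\quad q_T+e_0=q_0,\quad q_1,\quad\dots,\quad q_M ,$$
with the transfers reversed in the first part. Here $N=2M-T+1\ge R$. The sequence starts at $e_0$, ends at $0$, and has entries at most $3$.

Neither reversing a step nor adding $e_0$ to both of its states changes its errors. So every error is an error in some round. Finally, $n_t(r)$, $a_t$ and $b_t$ are computed by index arithmetic and a constant number of calls to $S$, $P$ and $C$. ∎

## 4. From a ledger to a smooth function

Fix a ledger of size $N$. We draw time along the $x$-axis, and give room $r$ the strip $r\le y\le r+1$.

Here is the plan. We build a pattern $\sigma$ with values in $[-1,1]$, which equals $1$ away from the tokens and dips once to $-1$ for each token. We multiply it by a large positive function that increases with $x$. The product is steep in the $y$-direction where $|\sigma|$ is small. It slopes down to the right in the valleys, and down to the left on the ridges and the background. So it can be stationary only where a valley begins or ends.

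### 4.1 The formula

Let $s$ be the smooth step function
$$s(z)=0\ \ (z\le0),\qquad s(z)=3z^2-2z^3\ \ (0\le z\le1),\qquad s(z)=1\ \ (z\ge1),$$
and let $\delta(z)$ be the distance from $z$ to the nearest integer. For all $z$,
$$2\,\delta(s(z))\ \le\ s'(z)\ \le\ \tfrac32 .\tag{2}$$
Indeed, on $[0,\frac12]$ the derivative $s'(z)=6z(1-z)$ increases to $\frac32$, so $s(z)\le zs'(z)\le s'(z)/2$. The symmetry $s(1-z)=1-s(z)$ covers $[\frac12,1]$. Elsewhere $\delta(s)=s'=0$.

Our substitute for $\cos2\pi\theta$ is
$$w(\theta)=1-2s(2\delta(\theta)).$$
It has period $1$. It decreases from $w(0)=1$ through $w(\frac14)=0$ to $w(\frac12)=-1$, and then increases symmetrically. Since $s'(0)=s'(1)=0$, both $s$ and $w$ have bounded Lipschitz derivatives.

For step $t$ of the ledger, define
$$m_t(r)=\min\{n_t(r),n_{t+1}(r)\},\qquad c_t=[a_t\ne b_t],\qquad\gamma_t(x)=a_t+(b_t-a_t)\,s(x-2t).$$
Thus $m_t$ counts the resting tokens, $c_t$ says whether a token moves, and $\gamma_t$ is its trajectory. Each token contributes one step function to a *phase*:
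$$\theta_t(x,y)=\sum_{r}m_t(r)\,s(y-r)\ +\ c_t\,s\big(y-\gamma_t(x)\big),\qquad\qquad\sigma_t=w(\theta_t).$$
We fade from each $\sigma_t$ to the next. For $2t\le x\le2t+2$, put
$$\sigma=(1-\lambda)\,\sigma_t+\lambda\,\sigma_{t+1},\qquad\text{where }\lambda=s(x-2t-1).$$
On the line $x=2t$, the formulas from both sides have the value and gradient of $\sigma_t$. So $\sigma:\mathbb R^2\to[-1,1]$ is continuously differentiable everywhere, including near errors.

The hard function is
$$\boxed{\,f=B\cdot\sigma,\qquad B(x,y)=20N^2(x+1)+(y-\tfrac12)^2,\qquad\text{on }\Omega=[0,2N]\times[-N,N].\,}$$

The definition of a ledger gives the boundary values
$$\sigma(0,y)=w(s(y)),\qquad\sigma(2N,y)=1,\qquad\sigma(x,y)=1\ \text{ if }y\le0\text{ or }y\ge N.\tag{3}$$

The sum defining $\theta_t$ is exponentially long, but only its value modulo $1$ matters. If $r\le y\le r+1$, then $s(y-j)\in\{0,1\}$ for every integer $j\ne r$. Hence
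$$\theta_t(x,y)\equiv m_t(r)\,s(y-r)+c_t\,s\big(y-\gamma_t(x)\big)\pmod 1 .\tag{4}$$

### 4.2 Every KKT point reveals an error

**Lemma 4.** *For every $t$, at every point of the plane:*

*(a) $|\partial_x\sigma_t|\le2N\,|\partial_y\sigma_t|$;*

*(b) if $|\sigma_t|\le\frac12$, then $|\partial_y\sigma_t|\ge\frac13$.*

*Proof.* Counting with multiplicity, $\theta_t$ is a finite sum of terms $s(y-\gamma(x))$ with $|\gamma'|\le2N$. Since $s'\ge0$, their $y$-derivatives cannot cancel, so $|\partial_x\theta_t|\le2N\,\partial_y\theta_t$. Multiplying by $|w'(\theta_t)|$ gives (a).

For (b), put $z=2\delta(\theta_t)$. Applying (2) to each term and using $\delta(u+v)\le\delta(u)+\delta(v)$ gives $\partial_y\theta_t\ge z$. If $|\sigma_t|\le\frac12$, then $\frac14\le s(z)\le\frac34$. By (2), this forces $z\ge\frac16$ and $s'(z)\ge\frac12$. Therefore
$$|\partial_y\sigma_t|=4s'(z)\,\partial_y\theta_t\ge4\cdot\tfrac12\cdot\tfrac16=\tfrac13.\qquad∎$$

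The lemma holds however the tokens overlap. This is why crossings need no treatment.

**Lemma 5.** *If neither $(t,r)$ nor $(t+1,r)$ is an error, then $\sigma=\sigma_t$ and $\nabla\sigma=\nabla\sigma_t$ on the cell $[2t,2t+2]\times[r,r+1]$.*

*Proof.* For $x\le2t+1$ we have $\lambda=0$, so $\sigma=\sigma_t$. For $2t+1\le x\le2t+2$ we have $\gamma_t=b_t$ and $\gamma_{t+1}=a_{t+1}$. By (4), modulo $1$,
$$\theta_t\equiv\big(m_t(r)+c_t[b_t=r]\big)\,s(y-r),\qquad\theta_{t+1}\equiv\big(m_{t+1}(r)+c_{t+1}[a_{t+1}=r]\big)\,s(y-r).$$
The first coefficient counts the tokens that rest in room $r$ or enter it during step $t$. The second counts those that rest in it or leave it during step $t+1$. As neither step has an error at $r$, both equal $n_{t+1}(r)$. So $\sigma_t=\sigma_{t+1}=\sigma$ here. The gradients agree in the interior of the cell, and on its boundary by continuity. ∎

**Lemma 6.** *Let $(x,y)$ be a $\frac16$-KKT point of $f$ on $\Omega$, and let $t=\lfloor x/2\rfloor$ and $r=\lfloor y\rfloor$. Then $(t,r)$ or $(t+1,r)$ is an error.*

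*Proof.* Suppose not. By Lemma 5, both parts of Lemma 4 hold for $\sigma$ at $(x,y)$. We have
$$\partial_xf=20N^2\sigma+B\,\partial_x\sigma,\qquad\qquad\partial_yf=(2y-1)\,\sigma+B\,\partial_y\sigma .$$

First we show that $B\,|\partial_y\sigma|\le4N$. If $|y|=N$, then $\partial_y\sigma=0$ by (3). Otherwise $|\partial_yf|\le\frac16$ by (1), and the bound follows from $|(2y-1)\sigma|\le3N$.

Since $B\ge20N^2$, we get $|\partial_y\sigma|<\frac13$. Lemma 4(b) then gives $|\sigma|>\frac12$, and Lemma 4(a) gives $B\,|\partial_x\sigma|\le8N^2$. Hence $\partial_xf$ has the sign of $\sigma$, and $|\partial_xf|>10N^2-8N^2>\frac16$.

By (1), either $\sigma<-\frac12$ and $x=2N$, or $\sigma>\frac12$ and $x=0$. The first case contradicts (3).

In the second case, $\sigma=w(s(y))>\frac12$. So $|s(y)-\frac12|>\frac14$, and $|y-\frac12|>\frac16$ by (2). The function $w(s(y))$ is nonincreasing for $y\le\frac12$ and nondecreasing for $y\ge\frac12$, so the two terms of $\partial_yf$ do not have opposite signs. Thus $\partial_yf$ has the sign of $y-\frac12$, and $|\partial_yf|\ge|2y-1|\,\sigma>\frac16$. Now (1) requires $y=-N$ if $y>\frac12$, and $y=N$ if $y<\frac12$. Both are impossible. ∎

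### 4.3 Proof of Theorem 1

Given instances of End-of-Line and Iter, build the ledger of Lemma 3 and its function $f$. Rescale to the unit square by
$$F(X,Y)=\frac{f(2NX,\ 2NY-N)}{2N},$$
and take $\varepsilon=\frac16$. The gradients of $F$ and $f$ agree at corresponding points. By Lemmas 6 and 3, every $\varepsilon$-KKT point of $F$ on $[0,1]^2$ yields a solution of one of the two instances. It remains to supply $L$ and the circuits.

*Lipschitz constant.* All implied constants here are absolute. By (4), on each cell $\nabla\theta_t$ has norm $O(N)$ and is $O(N^2)$-Lipschitz. Since $s,s',w,w'$ are bounded and Lipschitz, the same bounds hold for $\nabla\sigma$ on each cell. They hold everywhere because $\nabla\sigma$ is continuous.

On $\Omega$ we have $B=O(N^3)$ and $\|\nabla B\|=O(N^2)$, and $\nabla B$ is $2$-Lipschitz. So $\nabla f=\sigma\nabla B+B\nabla\sigma$ has norm $O(N^4)$ and is $O(N^5)$-Lipschitz. Hence $F$ and $\nabla F$ are $L$-Lipschitz for $L=c_0N^6$, where $c_0$ is an absolute constant. This $L$ has polynomially many bits.

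*Circuits.* For $(x,y)$ within distance $1$ of $\Omega$, compute the bits of $t=\lfloor x/2\rfloor$ and $r=\lfloor y\rfloor$ by binary search with comparison gates. Simulate the ledger's Boolean circuits using $\min$, $\max$ and $1-z$, and obtain the numbers $m_j(r),a_j,b_j,c_j$ for $j\in\{t,t+1\}$. No true multiplication has been used so far.

The right side of (4) lies in $[0,4]$. On that interval $w$ is piecewise cubic with eight pieces, and $s$ has three pieces. So (4) and the chain rule give $F$ and $\nabla F$ exactly, using a constant number of further gates. The circuits thus have polynomial size and $O(1)$ true multiplications. After padding to a fixed minimum size, they are well-behaved.

The circuits compute a continuously differentiable function and its gradient, both $L$-Lipschitz on the square. So the instance has no violations. ∎

**Remark (higher smoothness).** For any fixed $k\ge1$, the hard instances can be made $C^k$ with Lipschitz $k$-th derivatives. Take $s'$ proportional to $z^k(1-z)^k$ on $[0,1]$, and put $\kappa=s'(\frac12)$. Then (2) holds with $\kappa$ in place of $\frac32$, and Lemma 4 holds with the constants $\kappa N$ and $1/(2\kappa)$. The rest of the proof goes through with $10\kappa N^2$ in place of $20N^2$ and $\varepsilon=1/(4\kappa)$.

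## 5. Proof of Theorem 2

This section contains no new ideas and is included for completeness. We use three standard facts.

* The projection $\Pi$ is $1$-Lipschitz. For $x\in D$, the following are equivalent: $\nu\in\mathcal N(x)$; $\langle\nu,z-x\rangle\le0$ for all $z\in D$; $\Pi(x+\nu)=x$.
* Convex quadratic programs can be solved exactly in polynomial time [KTK]. So $\Pi$ can be computed, and the $\varepsilon$-KKT condition tested, in polynomial time.
* Sperner's lemma for the cube [Kuh] is in PPAD ([Pap]; see also [EY]). Precisely, suppose a circuit colours $\{0,\dots,Q\}^d$ with colours $0,\dots,d$, so that colour $i\ge1$ is absent from the face $z_i=0$ and colour $0$ is absent from every face $z_i=Q$. Then finding $d+1$ differently coloured vertices of one unit cell is in PPAD.

Well-behaved circuits can also be evaluated in polynomial time. To see this, let $W\ge2$ be an integer of polynomial length that is divisible by the denominators of all inputs and constants and exceeds their absolute values. Consider a gate of depth $\ell\ge1$ with at most $j$ true multiplications on each path to it. By induction on $\ell$, its value has denominator dividing $W^{\ell2^j}$ and absolute value at most $W^{\ell2^j}$.

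Below, each Lipschitz or Taylor inequality is applied to an explicit pair of points. If it fails, the reduction returns that pair as a violation.

### Reductions between the problems

All four reductions keep $D$, map violation-free instances to violation-free instances, and map violations back to violations.

*KKT reduces to GD-Local-Search.* Use $\eta=1/L$ and accuracy $\varepsilon^2/(8L)$, and let $x$ be a solution. The vector $\nu=L(x-x')-\nabla f(x)$ lies in $\mathcal N(x')$. So $\langle\nu,x-x'\rangle\le0$, that is, $\langle\nabla f(x),x-x'\rangle\ge L\|x-x'\|^2$. Taylor's inequality gives
$$\tfrac L2\|x-x'\|^2\le f(x)-f(x')\le\tfrac{\varepsilon^2}{8L}.$$
Hence $\|\nabla f(x')+\nu\|\le2L\|x-x'\|\le\varepsilon$, and $x'$ is an $\varepsilon$-KKT point.

*GD-Local-Search reduces to GD-Fixpoint.* Use accuracy $\varepsilon/L$. Then $f(x)-f(x')\le L\|x-x'\|\le\varepsilon$.

*GD-Fixpoint reduces to KKT.* Use accuracy $\varepsilon/\eta$, and let $\nu\in\mathcal N(x)$ certify a solution $x$. Since $x=\Pi(x+\eta\nu)$, we get $\|x-x'\|\le\eta\|\nu+\nabla f(x)\|\le\varepsilon$.

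*GD-Local-Search reduces to General-Continuous-Localopt.* Take $p=f$, $g(x)=x-\eta\nabla f(x)$, and Lipschitz constant $\max\{L,1+\eta L\}$.

With Theorem 1, these reductions prove all the hardness claims.

### Membership in PPAD ∩ PLS

It now suffices to treat General-Continuous-Localopt. Use linear programming to find a cube containing $D$ in its interior. Lay a grid of mesh $\zeta\le\varepsilon/(2dL(L+1))$ on the cube. Put $G(z)=\Pi(g(\Pi z))$. If $p(G(z))\ge p(\Pi z)-\varepsilon$, then $\Pi z$ is a solution.

*PLS.* Give each grid point $z$ the cost $\lfloor2p(\Pi z)/\varepsilon\rfloor$, and let its neighbour $z^+$ be a grid point nearest to $G(z)$. If the cost of $z^+$ is not smaller than that of $z$, then
$$p(G(z))\ \ge\ p(\Pi z^+)-L\sqrt d\,\zeta\ \ge\ p(\Pi z)-\tfrac\varepsilon2-\tfrac\varepsilon2 .$$

*PPAD.* Colour $z$ with the least $i$ such that $G_i(z)<z_i$, and with $0$ if there is none. Sperner's boundary conditions hold because $G$ maps into the interior of the cube. Let $z^0,\dots,z^d$ be vertices of one cell, where $z^i$ has colour $i$. Comparing $z^0$ with $z^i$ gives
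$$0\le G_i(z^0)-z^0_i\le(L+1)\sqrt d\,\zeta\qquad(1\le i\le d).$$
Thus $\|G(z^0)-\Pi z^0\|\le\|G(z^0)-z^0\|\le(L+1)d\zeta\le\varepsilon/L$, and so $p(G(z^0))\ge p(\Pi z^0)-\varepsilon$.

### The class CLS

The problem defining CLS is a special case of General-Continuous-Localopt, so CLS ⊆ PPAD ∩ PLS.

Conversely, take a violation-free instance of General-Continuous-Localopt on $[0,1]^2$. Replace $g$ by $\Pi\circ g$, which needs only $\min$ and $\max$ gates. Replace $p$ by $\frac12+(p-p(0))/(4L)$, which takes values in $[0,1]$. Replace $\varepsilon$ by $\varepsilon/(4L)$ and $L$ by $\max\{L,1\}$. Finally, add a third coordinate that both functions ignore and that $g$ sets to $0$. The result is a violation-free instance of the problem defining CLS, and its solutions project to solutions of the original instance. Hence PPAD ∩ PLS ⊆ CLS. ∎
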